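\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true]{hyperref}
\usepackage[a4paper,text={160mm,230mm},centering]{geometry}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Coro}[theoremalph]{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Int}{int}

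\begin{document}

\title{Nowhere dense chaotic seas for smooth area-preserving surface diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we construct on every compact connected surface a $C^\infty$ area-preserving diffeomorphism whose elliptic islands are dense and whose chaotic sea has almost full area.
The sea is a nowhere dense compact set on which the map is Bernoulli with non-zero Lyapunov exponents, and almost every other point lies in an island.
On the sphere, the sea can be taken to be a Sierpi\'nski carpet.
As a consequence, the ergodic components of Pesin's theory need not be open modulo zero in dimension two.
\end{abstract}

\tableofcontents

\clearpage

\section{Introduction}

Numerical pictures of area-preserving maps show elliptic islands of all sizes, and a single chaotic orbit which seems to fill the space between them \cite{Chi79}.
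Umberger-Farmer \cite{UF85} gave numerical evidence that this ``chaotic sea'' is a fat fractal: it has holes on every scale and yet has positive area.
Pesin's theory \cite{Pes77} gives the sea a precise meaning.
The \emph{Pesin region}, where the Lyapunov exponents are non-zero, splits into countably many ergodic components of positive area.
In its ideal form, the picture says that the islands are dense and that what remains is one such component.
Whether this can happen is a basic form of the coexistence problem; see the surveys \cite{Str91,CHP13}.
It is tied to the local ergodicity problem, which asks whether Pesin's components are open modulo zero \cite{Pes77,PC10}.
To our knowledge, the picture has not been established for any smooth map.

Katok \cite{Kat79} built smooth Bernoulli diffeomorphisms with non-zero exponents on all surfaces.
Przytycki \cite{Prz82} obtained a smooth map with both an island and a chaotic sea; see also Liverani \cite{Liv04}, and \cite{Woj81,Bun01} for systems with singularities.
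Berger-Turaev \cite{BT19} produced chaotic regions arbitrarily close to the identity, and Berger \cite{Ber21} gave analytic examples of coexistence.
Hu-Pesin-Talitskaya \cite{HPT13} and Chen-Hu-Pesin-Zhang \cite{CHPZ19} constructed systems whose \emph{regular} part is nowhere dense and has positive volume.
In all these smooth examples, the chaotic region which is constructed is open modulo zero.

For the standard map with a generic large parameter, Duarte \cite{Dua94} and Gorodetski \cite{Gor12} showed that islands accumulate on large transitive sets.
Recently, the standard map was proved to have positive metric entropy for all large parameters \cite{OAI26,Sli26}.
Thus positive entropy coexists with infinitely many islands in that family.
As far as we know, there is no parameter for which the islands are known to be dense, or for which the Pesin region is known to fill their complement.

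In this paper, we realize the whole picture by a $C^\infty$ diffeomorphism.
The result has three features:
\begin{itemize}
\item It accounts for almost every orbit. Such an orbit either lies on an invariant curve in an island, or is equidistributed in the sea.
\item It holds on every surface, and the sea can carry any proportion of the area short of the whole.
\item The hyperbolicity of the sea comes from a cone field which is only measurable. This is essential, since continuous invariant cone fields lead to open ergodic components \cite{KB94}.
\end{itemize}

\subsection{Dense islands in a sea of positive area}

Let $M$ be a compact connected $C^\infty$ surface, possibly non-orientable or with boundary, endowed with a smooth positive area of total mass one.

\begin{Definition}
An \emph{elliptic island} of an area-preserving diffeomorphism $f$ is an open topological disc $D$ with $f^k(D)=D$ for some $k\ge1$, such that $f^k|_D$ is the time-one map of a Hamiltonian flow whose orbits are one non-degenerate center and closed curves around it.
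\end{Definition}

The Lyapunov exponents vanish at every point of an elliptic island.

\begin{theoremalph}\label{Thm:main}
For every $\delta>0$, there are a $C^\infty$ area-preserving diffeomorphism $f$ of $M$ and a compact invariant set $K$ such that:
\begin{enumerate}
\item[(1)] $K$ is nowhere dense and has area larger than $1-\delta$;
\item[(2)] the Lyapunov exponents are non-zero almost everywhere on $K$, and $f|_K$ is Bernoulli with respect to the normalized area;
\item[(3)] the elliptic islands are dense in $M$ and cover $M\setminus K$ up to a set of zero area.
\end{enumerate}
\end{theoremalph}

A nowhere dense compact set of positive area does not agree with any open set up to a null set.
Hence we obtain the following corollary.

\begin{Coro}\label{Cor:local}
Every compact connected surface carries a $C^\infty$ area-preserving diffeomorphism whose Pesin region is a single ergodic component of positive area and is not open modulo zero.
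\end{Coro}

\begin{Remark}
The Pesin region in Corollary~\ref{Cor:local} does not have full area.
We do not treat the variant of the local ergodicity problem in which the exponents are required to be non-zero almost everywhere on $M$.
We also make no claim about analytic or typical maps.
\end{Remark}

\subsection{The torus and the sphere}

Theorem~\ref{Thm:main} is deduced from a construction on the torus and the sphere, where the sea has a more precise description.

\begin{theoremalph}\label{Thm:carpet}
If $M$ is the torus or the sphere, then in Theorem~\ref{Thm:main} one can take $M\setminus K$ to be the union of a sequence of elliptic islands whose closures are pairwise disjoint closed discs with diameters tending to zero.
On the sphere, $K$ is then homeomorphic to the Sierpi\'nski carpet.
\end{theoremalph}

We start from a linear Anosov map slowed down near finitely many points, as in \cite{Kat79}.
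The key observation is that the time an orbit needs to go past such a point can be prescribed, on a thin band of orbits, by a $C^\infty$-small perturbation.
Three successive passages with suitable times cancel the expansion accumulated along any given symmetric homoclinic orbit.
This produces a parabolic periodic orbit through a given open set, which we open into an island of the shape found by Przytycki \cite{Prz82}.
We repeat this infinitely often.
One or two modified passages in a row do not destroy hyperbolicity, and three can occur in a row only in the intended way (Lemma~\ref{Lem:triple}).
Hence the different islands do not interfere.

Our description of orbits by their passages is an exact version of the separatrix map \cite{Chi79}.
The cone estimate is a diagonal dominance argument for a three-term recurrence, as in the theory of twist maps \cite{AMB92}.
Prescribing shears along several homoclinic excursions is also a tool of \cite{BT19}, and crossings of long invariant manifolds on the torus are used to obtain homoclinic relations in \cite{Oba21}.

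\section{Preliminaries}

\subsection{Cones and homoclinic relations}

Let $f$ be a $C^\infty$ diffeomorphism of a closed surface preserving an area form $\omega$.
A \emph{cone} is a closed convex sector of a tangent plane, with angle in $(0,\pi)$.
We write $C\Subset C'$ if $C\setminus\{0\}\subset\Int C'$.
A \emph{horseshoe} is an infinite transitive locally maximal hyperbolic set.
An ergodic component of the Pesin region is \emph{homoclinically related} to a hyperbolic periodic orbit $\mathcal O$ if, for almost every $z$ in the component, $W^u(z)$ meets $W^s(\mathcal O)$ and $W^s(z)$ meets $W^u(\mathcal O)$ transversally.
We use the following known results.

\begin{Theorem}\label{Thm:known}
\leavevmode
\begin{enumerate}
\item[(1)] {\rm (Wojtkowski \cite{Woj85})} Suppose that an invariant set carries measurable cones with $Df\,C(z)\subset C(fz)$, and that for almost every $z$ one has $Df^nC(z)\Subset C(f^nz)$ for some $n>0$. Then the exponents are non-zero almost everywhere on this set.
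\item[(2)] {\rm (Pesin \cite{Pes77})} Up to a null set, the Pesin region is a countable union of ergodic components of positive area. If all powers of $f$ are ergodic on a component, then $f$ is Bernoulli on it.
\item[(3)] {\rm (Katok \cite{Kat80}; see \cite[Section 2]{BCS22})} If two open sets meet a component in positive area, then some horseshoe meets both sets and has all its periodic orbits homoclinically related to the component.
\item[(4)] {\rm (Rodriguez Hertz-Rodriguez Hertz-Tahzibi-Ures \cite{RRTU11})} At most one component is homoclinically related to a given hyperbolic periodic orbit.
\end{enumerate}
\end{Theorem}

For a cone $C$, choose $e_1,e_2$ on its two sides with $\omega(e_1,e_2)=1$, and set $Q_C(v_1e_1+v_2e_2)=v_1v_2$.
Then
\begin{equation}\label{eq:Q}
C\Subset C'\quad\Longrightarrow\quad Q_{C'}-Q_C\text{ is positive definite}.
\end{equation}
Indeed, the change of basis $(m_{ij})$ has positive entries and determinant one.
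The difference equals $m_{11}m_{21}v_1^2+2m_{12}m_{21}v_1v_2+m_{12}m_{22}v_2^2$, whose determinant is $m_{12}m_{21}>0$.

\subsection{A slowed-down automorphism}\label{SEC:model}

Let $\lambda=3+\sqrt8$ and $\ell=\log\lambda=1.76\ldots$, and define
$$\Gamma=\{(m+k\sqrt8,\,-m+k\sqrt8):m,k\in\ZZ\},\qquad A(x,y)=(\lambda x,y/\lambda),\qquad R(x,y)=(y,x).$$
The maps $A$ and $R$ preserve the lattice $\Gamma$, and $RAR=A^{-1}$.
On $\Gamma$ one has $xy=8k^2-m^2$.
By reduction modulo $8$ and Pell's equation, every non-zero $(a,b)\in\Gamma$ satisfies
\begin{equation}\label{eq:gap}
(a,b)=\pm(\lambda^j,-\lambda^{-j})\text{ for some }j\in\ZZ,\qquad\text{or}\qquad|ab|\ge4.
\end{equation}

Fix a sufficiently small $r>0$, not of the form $\lambda^j$ or $12\lambda^j$, and put $r_0=r/100$.
Let $J=(x^2+y^2)/2$ and let $\theta$ be the polar angle.
Choose a smooth non-increasing function $\rho$ on $(0,\infty)$, equal to $1$ for $J\ge r_0^2/2$ and to $1/(J\log^2J)$ for small $J$.
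Set
$$\omega=\rho(J)\,dx\wedge dy=dI\wedge d\theta,\qquad I=\int_0^J\rho,\qquad H_0=xy.$$
We change the smooth structure of the plane at the origin by using the chart $\zeta=\sqrt{2I}\,e^{i\theta}$.
In this chart $\omega$ is the standard area form, and near the origin $H_0=e^{-1/I}\sin2\theta$ is smooth and vanishes to infinite order.
Its Hamiltonian vector field is $\rho^{-1}(x,-y)$.
Let $g_0$ be the time-$\ell$ map.

A \emph{local model} is an $\omega$-preserving $C^\infty$ diffeomorphism $g$ of this plane which equals $A$ outside the disc of radius $\lambda r_0$, commutes with $-\id$, and satisfies $RgR=g^{-1}$.
For instance, $g_0$ is a local model.
Now modify the area form and the smooth structure in the same way at all points of $\Gamma$.
A local model defines an area-preserving diffeomorphism $F$, by $F(\gamma+z)=A\gamma+g(z)$ for $\gamma\in\Gamma$, $|z|\le\lambda r_0$, and $F=A$ elsewhere.
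One has
\begin{equation}\label{eq:F}
F(z+\gamma)=F(z)+A\gamma,\quad F(-z)=-F(z),\quad RFR=F^{-1},\quad|F-A|\le2\lambda^2r_0<r.
\end{equation}
We also write $F$ for the induced map of the torus $\TT=\RR^2/2\Gamma$.

\subsection{Passes and links}

Let $B=(-r,r)^2$.
A \emph{pass} of an $F$-orbit is a maximal interval of times spent in $B+\Gamma$.
During a pass, the orbit follows an $A$-orbit of lattice points, and its relative position evolves under $g$.
We use the relative coordinates also for the \emph{entry point}, just before the pass, and for the \emph{exit point}, just after it.
An entry point satisfies $|x|<r/\lambda$ and $r\le|y|<\lambda r$, and an exit point satisfies the same bounds with $x$ and $y$ exchanged.
The \emph{level} of such a point is $h=xy$, so that $|h|<r^2$.
Its \emph{phase}, an element of $\RR/\ell\ZZ$, is $\beta=\log|y|$ for an entry point and $\alpha=\log|x|$ for an exit point.

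A \emph{link} is the orbit segment from an exit point to the next entry point.
Along it $F=A$, and the two lattice orbits differ by the $A$-orbit of a vector $(a,b)\in\Gamma$.
The link is \emph{short} if $ab=-1$, and \emph{long} otherwise.
Since $r$ is small, the $A$-orbits of $(1,0)$ and $(12,0)$ each contain exactly one link, with vectors $(1,-1)$ and $(12,-12)$ respectively.
These links avoid $\overline B+\Gamma$, so all nearby segments are links as well.

We identify the tangent planes along an orbit by $DF$.
Consider a segment from an exit point $(x,y)$, with level $h$ and phase $\alpha$, to a later entry point $(x',y')$, with level $h'$ and phase $\beta'$.
We attach to it the linear forms
$$u=dh,\qquad u'=dh',\qquad\tilde u'=\sgn(y')\,u'.$$
We say that the segment is \emph{$\kappa$-coupled} if $(u,u')$ are linear coordinates and
\begin{equation}\label{eq:coupled}
d\alpha=su+cu',\qquad d\beta'=c'u+s'u',
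\end{equation}
where $|s|,|s'|\le0.01$, $|c|,|c'|\le\kappa$ and $\sgn c=\sgn(xy')$.

\begin{Lemma}\label{Lem:link}
A link satisfies \eqref{eq:coupled} with $s,s'=O(r^2)$ and $c=c'=-(1+O(r^2))/(ab)$.
Short links are $1.001$-coupled, and long links are $0.251$-coupled.
There is an analytic function $E_0(h,h')=h'\,(1+O(|h|+|h'|))$ such that every short link satisfies
$$\alpha=E_0(h,h'),\qquad\beta'=E_0(h',h).$$
\end{Lemma}

\begin{proof}
Let $(x,y)$ and $(X,Y)=(x-a,y-b)$ be the coordinates of a point of the link relative to the two lattice orbits.
The quantities $h=xy$, $h'=XY$ and $\Omega=xY$ are constant along the link.
At the two ends we see that $|X/x|<1/\lambda$ and $|y/Y|<1/\lambda$.
Thus $(a,b)\neq0$, and
$$a=x(1-h'/\Omega),\qquad b=-Y(1-h/\Omega).$$
Since $|ab|\ge1$, we get $|\Omega|\ge1/2$, and then $\Omega=-ab+O(r^2)$.
From $d\alpha=dx/x$ and $d\beta'=dy/Y$ we obtain $u=h\,d\alpha+\Omega\,d\beta'$ and $u'=\Omega\,d\alpha+h'\,d\beta'$.
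Hence
$$d\alpha=\frac{\Omega u'-h'u}{\Omega^2-hh'},\qquad d\beta'=\frac{\Omega u-hu'}{\Omega^2-hh'}.$$
Together with \eqref{eq:gap}, this proves the first two assertions.
For a short link, $\Omega$ is the root near $1$ of $(\Omega-h)(\Omega-h')=\Omega$, and $\log|a|,\log|b|\in\ell\ZZ$.
So we can take $E_0=-\log(1-h'/\Omega)$.
\end{proof}

\subsection{Prescribing the transit time}

Let $H$ be a Hamiltonian which is invariant under $R$ and $-\id$ and equals $H_0$ near the axes and outside the disc of radius $r_0$.
Assume that $\dot\theta\ne0$ off the axes.
Its \emph{transit function} $S(h)$, for $0<|h|\le r^2$, is minus the time needed to go from $|y|=1$ to $|x|=1$ on the level $h$.
If $g$ is the time-$\ell$ map of $H$, then the entry and exit points of a finite pass satisfy
\begin{equation}\label{eq:pass}
h_{\rm entry}=h_{\rm exit}=h,\qquad\alpha+\beta=S(h)\pmod\ell.
\end{equation}
The transit function of $H_0$ is
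$$S_0(h)=\log|h|-\int_\RR\big(\rho(|h|\cosh2t)-1\big)\,dt.$$
Since $\rho$ is non-increasing, $hS_0'(h)\ge1$.
In particular, $\sgn(h)S_0'(h)\ge10$.
Put $a_1=1$ and $a_2=3/2$.

\begin{Lemma}\label{Lem:transit}
There is $w\in(0,0.01)$ with the following property.
Let $S_1^\eps,S_2^\eps$ be functions such that $a\mapsto S_j^\eps(\eps a)$ is bounded in $C^\infty([1/2,2])$ as $\eps\to0$.
Then there are Hamiltonians $H^\eps$ as above, equal to $H_0$ outside a compact subset of $\{\eps/2<H_0<2\eps\}$, such that $H^\eps\to H_0$ in $C^\infty$ and, for small $\eps$, the transit function $S^\eps$ satisfies:
\begin{enumerate}
\item[(1)] $S^\eps-S_j^\eps$ is a constant in $2\ell\ZZ$ for $|h/\eps-a_j|\le2w$;
\item[(2)] $(S^\eps)'\ge(S_j^\eps)'$ for $|h/\eps-a_j|\le1/20$;
\item[(3)] $(S^\eps)'\ge10$ on the rest of $[\eps/2,2\eps]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\Lambda=|\log\eps|$ and $P(a)=\Lambda^2\int_\eps^{\eps a}S_0$.
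We first show that
\begin{equation}\label{eq:asym}
P'(a)=\eps\Lambda^2S_0(\eps a)\longrightarrow-\int_\RR\frac{dt}{a\cosh2t}=-\frac\pi{2a}\qquad\text{in }C^\infty([1/2,2]).
\end{equation}
The function $(J\partial_J)^k(\rho-1)$ vanishes for $J\ge r_0^2/2$, is $O(1/(J\log^2J))$, and is asymptotic to $(-1)^k/(J\log^2J)$ at $0$.
For $J=\eps a\cosh2t\le r_0^2/2$ one has $\Lambda/|\log J|\le2+2|t|$.
So \eqref{eq:asym} follows by dominated convergence.
In particular, $P$ is uniformly strictly convex.

Choose a smooth $\pi$-periodic function $\chi(\theta)\ge0$, supported modulo $\pi$ in $(\pi/6,\pi/3)$, symmetric about $\pi/4$, with integral one over a period.
For a small $\delta>0$, choose a smooth convex function $\psi$ with $\psi(s)=2\delta$ for $s\le\delta$ and $\psi(s)=s$ for $s\ge3\delta$.
Let $T_j$ be the affine function tangent to $P$ at $a_j$.
Define $P^\flat=T_j+\psi(P-T_j)$ for $|a-a_j|\le1/10$, and $P^\flat=P$ elsewhere.
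This function is convex.
It differs from $P$ only where $|a-a_j|=O(\sqrt\delta)$, and $(P^\flat-P)'=O(\sqrt\delta)$.
Fix $\delta$ so that this region lies in $|a-a_j|<1/20$ and $|(P^\flat-P)'|\max\chi<1/4$.
Then fix $w$ so that $P^\flat$ is affine on $|a-a_j|\le2w$ for all small $\eps$.
These choices do not depend on $S_j^\eps$.

Choose $k_j\in2\ell\ZZ$ so that $\Psi_j=S_j^\eps+k_j-S_0(\eps a_j)$ satisfies $|\Psi_j(\eps a_j)|\le\ell$.
Let $\phi$ be a cutoff equal to $1$ on $[-1/20,1/20]$ and supported in $(-1/10,1/10)$.
Set
$$\widetilde P(a)=P^\flat(a)+\sum_{j=1,2}\phi(a-a_j)\,\Lambda^2\int_{\eps a_j}^{\eps a}\Psi_j,\qquad S^\eps(\eps a)=\frac{\widetilde P'(a)}{\eps\Lambda^2}.$$
The sum is $O(\eps\Lambda^2)$ in $C^\infty$.
Item (1) holds because $(P^\flat)'=T_j'$ on $|a-a_j|\le2w$.
Item (2) follows from the convexity of $P^\flat$, and item (3) from \eqref{eq:asym}.

It remains to realize $S^\eps$.
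Let $\Delta(\eps a)=(P-\widetilde P)(a)/\Lambda^2$, which has compact support in $(\eps/2,2\eps)$.
For $\theta$ in the support of $\chi$ and $h\in[\eps/2,2\eps]$, define the level curve $H^\eps=h$ by
\begin{equation}\label{eq:level}
I=\frac1{|\log(h/\sin2\theta)|}+\chi(\theta)\Delta(h),
\end{equation}
and let $H^\eps=H_0$ elsewhere.
The first term alone describes the level curve of $H_0$.
With $h=\eps a$, equation \eqref{eq:level} becomes
$$\Lambda^2I-\Lambda=\log(a/\sin2\theta)+\chi(\theta)(P-\widetilde P)(a)+o(1),$$
where the error tends to zero in $C^\infty$.
The right side is bounded in $C^\infty$, and its $a$-derivative is at least $1/5$.
So $H^\eps$ is well defined and smooth, with $\partial_IH^\eps>0$ on this region.
Moreover, $H^\eps/\eps$ and $H_0/\eps$ are bounded in $C^\infty$ as functions of $(\Lambda^2I,\theta)$.
Since $I\sim1/\Lambda$, each of the $\zeta$-derivatives of $H^\eps-H_0$ is bounded by $\eps$ times a power of $\Lambda$.
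Hence $H^\eps\to H_0$.

Finally, $|\dot\theta|=\partial_IH^\eps$, so the time spent on the curve \eqref{eq:level} is $\int\partial_hI\,d\theta$.
The transit time thus increases by $\Delta'(h)$, and the transit function is $S_0-\Delta'=S^\eps$.
\end{proof}

\subsection{Opening a parabolic point into an island}

We call a matrix \emph{positive} if all its entries are positive.
A \emph{lens} of a planar Hamiltonian flow is a closed disc, bounded by two saddles and two heteroclinic orbits, whose interior consists of a non-degenerate center and closed orbits around it.
We write $z=(q,p)$ and $\widehat R(q,p)=(q,-p)$.

\begin{Lemma}\label{Lem:lens}
Let $G:(q,p)\mapsto(q',p')$ be a smooth embedding of a neighborhood of a compact set $\cD$, with $0\in\Int\cD$ and $G(0)=0$.
Assume that:
\begin{enumerate}
\item[(a)] on a neighborhood of $0$, $G$ preserves $dq\wedge dp$ and $\widehat RG$ is an involution;
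\item[(b)] $DG(0)=\left(\begin{smallmatrix}1&\tau\\0&1\end{smallmatrix}\right)$ with $\tau>0$, and $\partial_qp'\ge c_1|z|^2$ near $0$ with $c_1>0$;
\item[(c)] $DG$ is positive on $\cD\setminus\{0\}$.
\end{enumerate}
Then there is $\widetilde G$, arbitrarily $C^\infty$-close to $G$, equal to $G$ outside an arbitrarily small neighborhood of $0$, and still satisfying {\rm(a)}, with the following properties for some arbitrarily small compact neighborhood $\cN$ of $0$.
\begin{enumerate}
\item[(1)] Near $\cN$, $\widetilde G$ is the time-one map of a Hamiltonian flow with a lens $L\subset\Int\cN$ centered at $0$. A half-orbit of the flow or of $\widetilde G$ which stays in $\cN\setminus L$ converges to a saddle of $L$.
\item[(2)] Let $z_0\in\cD$, $z_j=\widetilde G^j(z_0)$ and $k\ge0$. If $z_1,\dots,z_k\in\cN$ and $z_0,z_{k+1}\notin\cN$, then $D\widetilde G^{k+1}(z_0)$ is positive.
\end{enumerate}
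\end{Lemma}

\begin{proof}
\emph{Step 1: making $G$ integrable near $0$.}
Fix a large integer $j\ge3$.
The $j$-jet of $G$ is a unipotent element of the algebraic group of $j$-jets of area-preserving maps fixing $0$.
So it has a unique nilpotent logarithm.
This gives a polynomial Hamiltonian $\cH=\tau p^2/2+O(|z|^3)$ whose time-one map $\varphi$ has the same $j$-jet as $G$.
Here $\dot q=\cH_p$ and $\dot p=-\cH_q$.
By uniqueness and (a), $\cH$ is even in $p$.
Write
$$\cH=V(q)+p^2m(q,p),\qquad m(0,0)>0.$$
The second coordinate of $\varphi(q,0)$ has the same leading term as $-V'(q)$.
By (b), this term is a positive multiple of $q^3$.
Thus $V=-X(q)^4$ for a smooth function $X$ with $X(0)=0$ and $X'(0)>0$.

Near $0$, area-preserving maps close to $G$ have generating functions $W(q,q')$, with $p=-\partial_1W$ and $p'=\partial_2W$.
The reversibility in (a) means that $W$ is symmetric.
The generating functions of $G$ and $\varphi$, normalized at $0$, differ by $O(|(q,q')|^{j+2})$.
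Interpolate between them with a symmetric cutoff at a small scale.
We obtain a map $G_1$ which satisfies (a), equals $\varphi$ near $0$, and tends to $G$ in $C^j$ as the scale tends to zero.
Uniformly in the scale, $DG_1-DG=O(|z|^j)$.
So $G_1$ still satisfies (c), by (b).

\emph{Step 2: unfolding.}
For $\mu>0$, let
$$\cH^\mu=-(X^2-\mu^2)^2+p^2m.$$
Interpolating generating functions again, now with a fixed cutoff, we get maps $G_\mu$ which satisfy (a), equal the time-one map of $\cH^\mu$ on a fixed neighborhood of $0$, and tend to $G_1$ in $C^\infty$ as $\mu\to0$.
Fix a small $\delta>0$, and inside this neighborhood define
$$\cN=\{|q|\le\delta,\ |\cH^\mu|\le\delta^4\},\qquad L=\{|X|\le\mu,\ \cH^\mu\le0\}.$$
For small $\mu$, the set $\cN$ contains a neighborhood of $0$ independent of $\mu$.
Hence $DG_\mu$ is positive on $\cD\setminus\cN$.
We take $\widetilde G=G_\mu$ with $\mu\ll\delta$.
The only equilibria are the center $0$ and the two saddles $X=\pm\mu$, $p=0$, so $L$ is a lens.
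The level curves in $\cN\setminus L$ are arcs ending at a saddle or on $|q|=\delta$.

On $\{|q|\le2\delta,\ |\cH^\mu|\le\delta^4\}$ one has $p=O(\delta^2)$ and $\cH^\mu_{pp}>0$, and $\dot q=O(\delta^2)$ has the sign of $p$.
Where $|q|\ge\delta$,
\begin{equation}\label{eq:force}
\dot p=4XX'(X^2-\mu^2)+O(\delta^4)\quad\text{has the sign of }q.
\end{equation}
So a trajectory which leaves $\cN$ keeps moving outwards, and (1) follows.

\emph{Step 3: proof of {\rm(2)}.}
The case $k=0$ was settled above.
For $k\ge1$, the points $z_0,\dots,z_{k+1}$ lie on one trajectory outside $L$, and $\delta<|q|<2\delta$ at its two ends.
The linearized equations are
$$\dot v_1=\cH^\mu_{pq}v_1+\cH^\mu_{pp}v_2,\qquad\dot v_2=-\cH^\mu_{qq}v_1-\cH^\mu_{pq}v_2.$$
If the energy is non-positive, then $|X|>\mu$ and $p^2=O(X^4)$ along the trajectory.
Therefore
$$-\cH^\mu_{qq}=(12X^2-4\mu^2)X'^2+O(|X|^3)>0.$$
Both off-diagonal coefficients are positive, so the fundamental matrix is positive.

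If the energy is positive, then $p$ does not vanish, so $q$ is strictly monotone.
Let $Y=(Y_1,Y_2)=\sgn(\dot q)(\dot q,\dot p)$.
It solves the linearized equations, and $Y_1>0$.
By \eqref{eq:force}, $Y_2<0$ at $z_0$ and $Y_2>0$ at $z_{k+1}$.
Let $v$ be a non-zero solution with $v_1,v_2\ge0$ at $z_0$.
The constant $Y_1v_2-Y_2v_1$ is positive, and
$$\frac d{dt}\frac{v_1}{Y_1}=\cH^\mu_{pp}\,\frac{Y_1v_2-Y_2v_1}{Y_1^2}>0.$$
Hence $v_1>0$ and $v_2>Y_2v_1/Y_1>0$ at $z_{k+1}$.
\end{proof}

\section{Dense islands and hyperbolicity of the sea}

In this section, we prove Theorem~\ref{Thm:carpet} for the torus.
It rests on two propositions about the maps obtained after creating $N$ families of islands.
We begin with the notation needed to describe these maps.

Let $0\le N\le\infty$, and let $n$ range over the integers with $1\le n\le N$.
Consider positive numbers with
\begin{equation}\label{eq:scales}
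2\eps_n<b_n<\eps_{n-1}/10,\qquad\eps_0=r^2.
\end{equation}
The intervals $Z_n^j=\{h:|h/\eps_n-a_j|\le w\}$, $j=1,2$, are called \emph{windows}.
A pass is \emph{special} if its entry and exit levels lie in the same window.
A \emph{triple of order $n$} consists of three consecutive special passes, with levels in $Z_n^1,Z_n^2,Z_n^1$, joined by two short links.

\begin{Definition}\label{Def:admissible}
A map $F$ with local model $g$ is \emph{admissible of order $N$} if there are numbers as in \eqref{eq:scales} and a smooth function $S$ on $0<|h|\le r^2$ with the following properties.
All objects are understood modulo $\Gamma$.
\begin{enumerate}
\item[(A1)] Outside the sets $\{\eps_n/2<H_0<2\eps_n\}$, $g=g_0$. Every $g$-orbit off the axes is unbounded in both time directions.

\item[(A2)] Every finite pass, except possibly the middle pass of a triple, satisfies \eqref{eq:pass}, and so do all nearby orbit segments.
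One has $S'\ge1.3$ on the windows and $\sgn(h)S'(h)\ge10$ elsewhere.
Modulo $\ell$, the values of $S$ on $Z_n^1$ are at distance at least $1/2$ from $0$, and those on $Z_n^2$ lie in $[1.9\eps_n,2.1\eps_n]$.

\item[(A3)] Each triple of order $n$ is immediately preceded and followed by a $0.01$-coupled segment, called a \emph{bridge of order $n$}.
The end levels of a bridge lie in $(-b_n,b_n)$, the levels of the passes inside it lie outside $[-b_n,b_n]$, and its first and last links are long.
These bridges form a compact family and cover a set of area at most $2^{-n}$ in $\TT$.

\item[(A4)] Each bridge $e$ of order $n$ carries a cone $C_e$, depending continuously on $e$, and a measurable set of these bridges is declared \emph{trapped}.
Unless $e$ joins two triples of order $n$, it is not trapped and $C_e=\{\tilde u'\ge|u|\}$.
If a non-trapped bridge $e$ is followed by a string of triples and trapped bridges, and then by a non-trapped bridge $e'$, all of order $n$, then $C_e\Subset C_{e'}$.

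\item[(A5)] There is a periodic closed disc $L_n$, whose orbits consist of triples and bridges of order $n$.
The images of $L_n$ and $-L_n$ over one period are pairwise disjoint; let $\cL_n$ be their union.
Near $L_n$, the return map is conjugate, by a map of constant Jacobian, to a map as in Lemma~\ref{Lem:lens}(1) near its lens.
A half-orbit consisting of triples and trapped bridges of order $n$ converges to $\cL_n$.
\end{enumerate}
\end{Definition}

The map $F_0$ associated with $g_0$ is admissible of order $0$.
We also write $\cL_n$ for the lifts of this set to $\TT$ and to the plane.
The sets $\cL_n$ are pairwise disjoint, because on an orbit in $\cL_n$ the infimum of the absolute values of the levels lies in $Z_n^1$.
The two main propositions are the following.

\begin{Proposition}\label{Prop:sea}
Let $F$ be admissible of order $N\le\infty$, and assume that $K=\TT\setminus\bigcup_n\Int\cL_n$ has positive area.
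Then the Lyapunov exponents are non-zero almost everywhere on $K$, and $F|_K$ is Bernoulli.
\end{Proposition}

\begin{Proposition}\label{Prop:step}
Let $F$ be admissible of finite order $n-1$, and let $U\subset\TT$ be a non-empty open set disjoint from $\cL_1,\dots,\cL_{n-1}$.
Then there is an admissible map of order $n$, arbitrarily $C^\infty$-close to $F$, for which $\Int\cL_n$ meets $U$.
Its local model differs from that of $F$ only in a compact subset of $\{\eps_n/2<H_0<2\eps_n\}$, the function $S$ is changed only in $(\eps_n/2,2\eps_n)$, and the data of lower order are kept.
The area of $\cL_n$ and the diameters of its components can be made arbitrarily small.
\end{Proposition}

We first deduce the theorem from these propositions.
Proposition~\ref{Prop:sea} is then proved in Sections~\ref{SEC:cones} and~\ref{SEC:long}, and Proposition~\ref{Prop:step} in Section~\ref{SEC:step}.

\subsection{Proof of Theorem~\ref{Thm:carpet} for the torus}\label{SEC:torus}

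Let $(U_n)_{n\ge1}$ be a basis of non-empty open sets of $\TT$.
Starting from $F_0$, obtain $F_n$ from $F_{n-1}$ by Proposition~\ref{Prop:step}.
We take $U=U_n$ if $U_n$ is disjoint from $\cL_1,\dots,\cL_{n-1}$.
Otherwise $U_n$ already meets the interior of one of these sets, and we take any allowed $U$.
We require that $F_n$ be $2^{-n}$-close to $F_{n-1}$ in $C^n$, that $\cL_n$ have normalized area less than $2^{-n}\min\{\delta,1/2\}$, and that its components have diameter less than $2^{-n}$.

The local models converge in $C^\infty$ to an area-preserving map $g$.
The modifications take place in disjoint invariant sets, so $g$ is bijective and is a local model.
On each of these sets it agrees with all but finitely many of the approximations.
By (A3), the triples and bridges of order $n$ avoid the later modifications.
Hence the associated map $F$ is admissible of order $\infty$.

The components of the sets $\Int\cL_n$ are elliptic islands, and they meet every $U_n$.
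Their complement $K$ is compact and nowhere dense, with normalized area larger than $1-\min\{\delta,1/2\}$.
Proposition~\ref{Prop:sea} gives the remaining assertions.
By Moser's theorem \cite{Mos65}, $\TT$ with its normalized area is isomorphic to any other torus with a smooth area of mass one. \qed

\subsection{Invariant cones}\label{SEC:cones}

Let $F$ be admissible of order $N\le\infty$.
The first lemma shows that windows of different orders cannot combine to imitate a triple.

\begin{Lemma}\label{Lem:triple}
Three consecutive special passes joined by short links form a triple.
\end{Lemma}

\begin{proof}
By (A2), we may assume that the middle pass satisfies \eqref{eq:pass}.
Let $h$ be its level, and let $h_-,h_+>0$ be the levels at the other ends of the two links.
By Lemma~\ref{Lem:link},
$$S(h)=E_0(h,h_-)+E_0(h,h_+)=(h_-+h_+)(1+O(r^2))\pmod\ell.$$
The right side is small.
So (A2) gives $h\in Z_n^2$ for some $n$, and $1.8\eps_n\le h_-+h_+\le2.2\eps_n$.
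By \eqref{eq:scales}, windows of order less than $n$ lie above $10\eps_n$, and windows of order greater than $n$ lie below $0.1\eps_n$.
The two remaining windows are within $0.01\eps_n$ of $\eps_n$ and of $1.5\eps_n$.
The only possibility is $h_-,h_+\in Z_n^1$.
\end{proof}

Call an orbit \emph{returning} if it visits $B+\Gamma$ at arbitrarily large positive and negative times.
It may begin or end with an infinite pass, which has level zero by (A1).
Note that the entry and exit levels of a pass lie on the same side of every $\pm b_n$.

Two bridges on one orbit are nested or disjoint.
Indeed, if $n\le m$, then no pass adjacent to a bridge of order $m$ lies inside a bridge of order $n$.
An \emph{edge} of a returning orbit is a link or bridge which is maximal among its links and bridges.

If there is one edge, then the whole orbit is a succession of edges separated by single passes.
To see this, consider a finite pass adjacent to an edge.
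By maximality it is not inside a bridge.
So every bridge containing the link on its other side is adjacent to this pass.
Since the level is non-zero, only finitely many orders are possible, and that link lies in an edge.

Consider a triple of order $n$ on such an orbit.
Its levels are less than $b_m$ for $m\le n$ and greater than $b_m$ for $m>n$.
Hence either the triple lies inside a bridge, or its two links and its two bridges are all edges.
Distinct triples are disjoint, since the links just outside a triple are long.

An edge is \emph{free} if it is neither a link of a triple nor a trapped bridge.
Give special passes the weight $1$ and all other passes the weight $4$.
If a free edge $e$ is a bridge of order $n$ joining two triples of order $n$, put $C(e)=C_e$.
For any other free edge, put
$$C(e)=\{\nu'\tilde u'\ge\nu|u|\},$$
where $\nu$ and $\nu'$ are the weights of the passes before and after $e$.

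\begin{Lemma}\label{Lem:cones}
If $e$ and $e'$ are free edges of an orbit and $e$ comes before $e'$, then $C(e)\Subset C(e')$.
\end{Lemma}

\begin{proof}
We may assume that $e$ and $e'$ are consecutive free edges.
Suppose first that they are separated by triples and trapped bridges, necessarily of one order.
The passes of a triple have the smallest weight.
So (A4) gives $C(e)\subset C_e\Subset C_{e'}\subset C(e')$.

Otherwise they are separated by one pass which belongs to no triple.
Let $h$ be its level and $\nu$ its weight.
Let $\nu_-,\nu_+$ be the weights at the other ends of $e,e'$, and write $(u_-,u)$ and $(u,u_+)$ for the coordinates on $e$ and $e'$.
Differentiating \eqref{eq:pass} and using \eqref{eq:coupled} on both edges, we get
$$c_+u_+=\big(S'(h)-s_+-s'_-\big)u-c'_-u_-.$$
Take a non-zero vector in $C(e)$, so that $\tilde u>0$ and $|u_-|\le\nu\tilde u/\nu_-$.
Multiply the equation by the sign of $x$ at the exit point of the pass.
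Since $\sgn S'(h)=\sgn h$, the sign condition in \eqref{eq:coupled} gives
$$|c_+|\,\tilde u_+\ge\Big(|S'(h)|-0.02-\frac{\nu|c'_-|}{\nu_-}\Big)\tilde u.$$
Thus $\nu_+\tilde u_+>\nu|u|$, as required, provided that
\begin{equation}\label{eq:dominance}
|S'(h)|-0.02>\nu\Big(\frac{|c'_-|}{\nu_-}+\frac{|c_+|}{\nu_+}\Big).
\end{equation}
Each fraction is at most $1.001$.
It is at most $0.251$ unless the edge is a short link whose other end is special.
If our pass is not special, then \eqref{eq:dominance} follows from $9.98>8.008$.
If it is special, then by Lemma~\ref{Lem:triple} at most one fraction exceeds $0.251$, and \eqref{eq:dominance} follows from $1.28>1.252$.
\end{proof}

\begin{Lemma}\label{Lem:exponents}
Almost every orbit in $K$ is returning and has non-zero Lyapunov exponents.
\end{Lemma}

\begin{proof}
A half-orbit avoiding $B+\Gamma$ is a half-orbit of $A$.
Since $A$ is ergodic on $\TT$, almost every orbit is returning.
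The orbits with an infinite pass lie on countably many curves.
By (A3) and the Borel-Cantelli lemma, almost every point lies on bridges of only finitely many orders.
So almost every orbit has edges.
If such an orbit has no free edge from some time on, or up to some time, then it converges to some $\cL_n$ by (A5).
By Poincar\'e recurrence, this happens only on a null subset of $K$.

To each of the remaining points, assign the cone of the last free edge that has begun by that time.
By Lemma~\ref{Lem:cones}, Theorem~\ref{Thm:known}(1) applies.
\end{proof}

\subsection{Long invariant manifolds and proof of Proposition~\ref{Prop:sea}}\label{SEC:long}

A \emph{good saddle} is a hyperbolic periodic point of $F$ on $\TT$ which lies outside all $\cL_n$, has a transverse homoclinic point, and whose orbit meets $B+\Gamma$.

\begin{Lemma}\label{Lem:good}
Let $k\ge1$, let $Y\subset K$ be an ergodic component of $F^k$ of positive area, and let $U$ be an open set meeting $Y$ in positive area.
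Then $U$ contains a good saddle whose $F^k$-orbit is homoclinically related to $Y$.
\end{Lemma}

\begin{proof}
Some $F^{-j}(B+\Gamma)$ meets $Y$ in positive area.
By Theorem~\ref{Thm:known}(3), there is a horseshoe of $F^k$ meeting this set and $U$.
Infinitely many of its periodic orbits meet both sets.
The union of its $F$-images is a compact hyperbolic set.
It avoids the lattice points, where $DF=\id$, so the levels of its passes are bounded away from zero.
Thus it meets only finitely many $\cL_n$, and each of these contains finitely many hyperbolic periodic points.
\end{proof}

\begin{Lemma}\label{Lem:transverse}
Let $p$ be a good saddle, and let $z\in W^s(p)$ have a returning orbit.
Then this orbit has free edges, and $Q_{C(e)}(v)<0$ for every free edge $e$ and every non-zero $v\in T_zW^s(p)$.
For $W^u(p)$, the same holds with $Q_{C(e)}(v)>0$.
In particular, the stable and unstable manifolds of good saddles meet only transversally.
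\end{Lemma}

\begin{proof}
Far in the future, the levels along the orbit of $z$ are bounded away from zero.
Only finitely many orders of bridges occur there, so the orbit has edges.
It does not converge to any $\cL_n$, so it has free edges arbitrarily far in the future.
On these edges $|Q_{C(e)}|\le{\rm const}\cdot(u^2+u'^2)$, by the formulas in the proof of Lemma~\ref{Lem:link} and the compactness in (A3).
Hence $Q_{C(e)}(v)\to0$.
By Lemma~\ref{Lem:cones} and \eqref{eq:Q}, this quantity is strictly increasing in $e$, so it is negative.
For $W^u(p)$, apply the same argument in the past.
\end{proof}

\begin{Lemma}\label{Lem:index}
For $k\ge1$ and $\gamma\in\Gamma$, the map $\Phi=F^k+\gamma$ of the plane has at most two hyperbolic fixed points.
\end{Lemma}

\begin{proof}
Since $\Phi-A^k$ is bounded, the fixed point set is compact and has total index $-1$.
We divide it into isolated pieces, each of index $-1$.

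A fixed lattice point is such a piece.
Indeed, by (A1) the origin is the only fixed point of $g^k$, and $g^k=A^k$ outside a compact set.

If a component of $\cL_n$ contains a fixed point, then near this component $\Phi$ is conjugate to a positive-time map of the flow in (A5).
That flow has no equilibria or closed orbits just outside the lens.
So the fixed points in the component form an isolated piece.
By letting the time decrease to zero, we see that its index is that of two saddles and one center, namely $-1$.

Consider any other fixed point.
If its orbit has no pass, then $D\Phi=A^k$.
Otherwise its levels take finitely many non-zero values, so it has edges, and by (A5) it has a free edge.
By Lemma~\ref{Lem:cones}, $D\Phi$ then maps a cone strictly into itself.
In both cases the point is a saddle with positive eigenvalues, and its index is $-1$.

There is therefore exactly one piece, and it contains at most two hyperbolic points.
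\end{proof}

We call a sequence of arcs in the plane \emph{horizontally long} if their horizontal widths tend to infinity while their vertical widths stay bounded.
\emph{Vertically long} sequences are defined in the same way.
Since $2\Gamma$ is cocompact, late enough members of a horizontally long sequence and of a vertically long sequence intersect after a translation by $2\Gamma$.

\begin{Lemma}\label{Lem:long}
If $p$ is a good saddle, then $W^u(p)$ contains arcs whose lifts are horizontally long, and $W^s(p)$ contains arcs whose lifts are vertically long.
\end{Lemma}

\begin{proof}
Let $k$ be the period of $p$, and let $\Phi=F^k+\gamma$ be the lift fixing a lift $\tilde p$.
A transverse homoclinic point lifts to a point $z\in W^u(\tilde p)$ which lies on the lifted stable manifold through $\tilde p+\gamma'$, for some $\gamma'\in2\Gamma$.
If $\gamma'=0$, the Birkhoff-Smale theorem gives a power of $\Phi$ with more than two hyperbolic fixed points.
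This contradicts Lemma~\ref{Lem:index}.
So $\gamma'\ne0$, and
$$\Phi^j(z)-\tilde p=A^{kj}\gamma'+o(1)$$
has horizontal coordinate tending to infinity in absolute value.
By \eqref{eq:F}, the vertical widths of the forward images of a compact set stay bounded.
Hence the images of the unstable arc from $\tilde p$ to $z$ are horizontally long.
The argument for $W^s(p)$ uses $\Phi^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:sea}]
The exponents are non-zero by Lemma~\ref{Lem:exponents}.
Fix $k\ge1$, and let $Y,Y'\subset K$ be ergodic components of $F^k$ of positive area.
Choose good saddles $p,p'$ for them by Lemma~\ref{Lem:good}.
By Lemma~\ref{Lem:long}, $W^u(p)$ meets $W^s(p')$ and $W^u(p')$ meets $W^s(p)$.
These intersections are transverse by Lemma~\ref{Lem:transverse}.
By the inclination lemma, both $Y$ and $Y'$ are homoclinically related to the $F^k$-orbit of $p$.
So $Y=Y'$ by Theorem~\ref{Thm:known}(4).
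All powers of $F$ are thus ergodic on $K$, and we conclude by Theorem~\ref{Thm:known}(2).
\end{proof}

\subsection{Proof of Proposition~\ref{Prop:step}}\label{SEC:step}

\subsubsection{Choice of a symmetric homoclinic orbit}

Let $x_0$ be the number of the form $12\lambda^j$ in $(r,\lambda r)$, and let $\sigma=[x_0,x_1]\times\{0\}$ with $x_1>x_0$ very close to $x_0$.
Each point of $\sigma$ is the exit point of an infinite pass.
It is followed by a link with vector $(12,-12)$, and then by a pass with level in $[0,\eps_{n-1}/2)$.
This level vanishes only at $x_0$.
Both end levels of the link are less than every $b_m$, $m<n$, and neither adjacent pass is special.
So the link lies in no bridge.
On a returning orbit it is a free edge, with cone $\{\tilde u'\ge|u|\}$.
The positive tangent vector of $\sigma$ has $u=0$ and $\tilde u'>0$, so it lies in the interior of this cone.

The orbit of $(x_0,0)$ ends on a vertical axis through a lattice point.
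The orbit of $(x_1,0)$ leaves that pass at horizontal distance at least $r$ from it.
By \eqref{eq:F}, this distance at least doubles at each later step.
Hence the arcs $F^t(\sigma)$ are horizontally long.

By Lemma~\ref{Lem:good}, there is a good saddle $p\in U$.
By Lemmas~\ref{Lem:long} and~\ref{Lem:transverse}, $\sigma$ meets $W^s(p)$ transversally, and we may take the intersection in its interior.
By the inclination lemma, a small subarc around this point has an image inside $U$, and its later images accumulate on $W^u(p)$.
So one of these later images meets a line $x-y\in2\ZZ$.
Such a line is a $\Gamma$-translate of the diagonal fixed by $R$.
We have found $x_*\in(x_0,x_1)$ such that the orbit of $(x_*,0)$ visits $U$ and is $R$-symmetric modulo $\Gamma$.

By symmetry, this orbit ends with an infinite pass whose entry point is $(0,x_*)$.
Let $\Sigma$ be the segment from the exit point $(x_*,0)$ to this entry point.
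It has at least two links, because the second pass is finite.
Its first and last links are free edges with cone $\{\tilde u'\ge|u|\}$.
By Lemma~\ref{Lem:cones}, the final level $h'$ has positive derivative along $\sigma$, while the initial level $h$ is constant along $\sigma$.
So $(h,h')$ are coordinates on the set of segments near $\Sigma$.
Write their initial phase as $E(h,h')$, with $E$ real-valued.
By symmetry, their final phase is $E(h',h)$.

\begin{Claim}
At $(0,0)$, one has $c:=\partial_2E>0$ and $|\partial_1E|+c<0.01$.
\end{Claim}

\begin{proof}
Along $\sigma$, both $E$ and $h'$ have positive derivative, so $c>0$.
Consider a tangent vector with $dh=1$ and $dh'=\pm1$.
Since $R$ preserves levels, this vector is symmetric or antisymmetric under the reflection of $\Sigma$.
So if it has coordinates $(1,v)$ on the first link, it has coordinates $(\pm v,\pm1)$ on the last link.
If $|v|\ge1$, then the vector or its opposite lies in the cone of the first link, and Lemma~\ref{Lem:cones} gives $1>|v|$, a contradiction.
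Hence $|v|<1$.
By Lemma~\ref{Lem:link} for the first link, $|\partial_1E\pm\partial_2E|\le1/144+O(r^2)<0.01$.
\end{proof}

No point of $\Sigma$ in $\overline B+\Gamma$ lies on the axes of its box, for such a point would begin or end an infinite pass.
So we can choose $b_n<\eps_{n-1}/10$ smaller than the absolute values of all levels of passes inside the segments near $\Sigma$.
From now on $\Sigma$, $E$ and $b_n$ are fixed, and $\eps=\eps_n$ is a small parameter.

\subsubsection{Creation of a parabolic periodic orbit}

Define
\begin{align*}
S_1^\eps(h)&=E(h,h)+E_0(h,\tfrac32h)+3w\eps\Big(\frac{h-\eps}{w\eps}\Big)^3,\\
S_2^\eps(h)&=2E_0(h,\tfrac23h)+\ell+3w\eps\Big(\frac{h-\frac32\eps}{w\eps}\Big)^3.
\end{align*}
Let $H^\eps$ be given by Lemma~\ref{Lem:transit}.
On the invariant set $\{\eps/2<H_0<2\eps\}$, replace $g$ by the time-$\ell$ map of $H^\eps$, and on $(\eps/2,2\eps)$ replace $S$ by $S^\eps$.
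This gives a local model $g^\eps$, which tends to $g$ in $C^\infty$.
The segments near $\Sigma$ are unchanged, and so are the triples, bridges and islands of lower order.

With $t=(h-a_j\eps)/(w\eps)$, the Claim and Lemma~\ref{Lem:link} give $(S_j^\eps)'\ge1.3+9t^2$.
So the inequalities on $S'$ in (A2) hold.
Modulo $\ell$, the values of $S$ on $Z_n^1$ are close to $\log12-\ell=0.72\ldots$, and those on $Z_n^2$ lie in $[1.9\eps,2.1\eps]$.
Thus (A1) and (A2) hold for $g^\eps$.

Consider a triple of order $n$, with levels $h_1,h_2,h_3$.
Up to the symmetry $-\id$, its passes lie in the first quadrant.
By \eqref{eq:pass}, its first entry phase and its last exit phase equal $E(0,0)+O(\eps)$.
So it is preceded and followed by segments $O(\eps)$-close to $\Sigma$, with end levels $(h_0,h_1)$ and $(h_3,h_4)$ of size $O(\eps)$.
We take these segments as the bridges of order $n$.
By the Claim and the choice of $b_n$, they satisfy (A3) for small $\eps$.
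The levels obey
\begin{equation}\label{eq:exact}
\begin{aligned}
E(h_1,h_0)+E_0(h_1,h_2)&=S_1^\eps(h_1),\\
E_0(h_2,h_1)+E_0(h_2,h_3)+\ell&=S_2^\eps(h_2),\\
E_0(h_3,h_2)+E(h_3,h_4)&=S_1^\eps(h_3).
\end{aligned}
\end{equation}
Conversely, an exit point near the positive $x$-axis is determined by its level and phase.
So every small solution of \eqref{eq:exact} with $h_1,h_3\in Z_n^1$ and $h_2\in Z_n^2$ comes from a triple.

Put $t_2=(h_2-\frac32\eps)/(w\eps)$, and $t_i=(h_i-\eps)/(w\eps)$ for $i\ne2$.
As $\eps\to0$, the system \eqref{eq:exact}, divided by $w\eps$, converges in $C^\infty$ on compact sets to
\begin{equation}\label{eq:limit}
\begin{aligned}
t_2-\tfrac32t_1&=c(t_1-t_0)+3t_1^3,\\
t_1+t_3&=\tfrac43t_2+3t_2^3,\\
c(t_4-t_3)&=\tfrac32t_3-t_2+3t_3^3.
\end{aligned}
\end{equation}
Fix a closed ball $\cD$ around $0$ which, for all small $\eps$, contains the coordinates $(t_0,t_1)$ of every bridge of order $n$.
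Solving \eqref{eq:exact} successively for $t_2,t_3,t_4$ defines an embedding
$$G^\eps:(t_0,t_1)\mapsto(t_3,t_4)$$
near $\cD$.
It converges in $C^\infty$ to the map $G^0$ defined by \eqref{eq:limit}.
It fixes $0$, and it is reversed by the exchange of the two coordinates.
The fixed point corresponds to a periodic orbit made of one triple and one bridge.
For small $\eps$, this orbit visits $U$ modulo $\Gamma$.

\subsubsection{Positivity of the return map}

Let $q=(t_0+t_1)/2$ and $\bar p=t_1-t_0$.
The positive quadrant in these coordinates is the cone $\{dt_1\ge|dt_0|\}$.
At an exit point, $\omega=d\alpha\wedge dh$.
So the invariant area is a constant multiple of $m_\eps\,dq\wedge d\bar p$, where $m_\eps=\partial_2E(h_0,h_1)/c$.
This density tends to $1$ in $C^\infty$, and it is even in $\bar p$ because $R$ preserves area.

Choose a cutoff $\phi(q,\bar p)$, independent of $\eps$, even in $\bar p$ and equal to $1$ near $0$.
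Take its support so small that the corresponding segments are bridges joining two triples of order $n$.
Set
$$p=\bar p+\phi(q,\bar p)\int_0^{\bar p}\big(m_\eps(q,s)-1\big)\,ds.$$
The coordinates $z=(q,p)$ converge to $(q,\bar p)$ as $\eps\to0$, and in them $G^\eps$ satisfies hypothesis (a) of Lemma~\ref{Lem:lens}.

\begin{Claim}
For small $\eps$, $G^\eps$ satisfies hypotheses {\rm(b)} and {\rm(c)} of Lemma~\ref{Lem:lens}.
\end{Claim}

\begin{proof}
We first consider $G^0$.
Writing $v_i=dt_i$, we obtain from \eqref{eq:limit}
\begin{align*}
v_2-\tfrac32v_1&=c(v_1-v_0)+9t_1^2v_1,\\
\tfrac32v_3-v_2&=(v_2-\tfrac32v_1)+\tfrac{27}2t_2^2v_2,\\
c(v_4-v_3)&=(\tfrac32v_3-v_2)+9t_3^2v_3.
\end{align*}
If $v_1\ge|v_0|$ and $v_1>0$, these equations give in turn $v_2\ge\frac32v_1$, $v_3\ge v_1$, and
$$c(v_4-v_3)\ge c(v_1-v_0)+9(t_1^2+t_2^2)v_1.$$
So the entries $\partial_qq'$, $\partial_pq'$ and $\partial_pp'$ of $DG^0$ are positive on $\cD$.
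The map $(t_0,t_1)\mapsto(t_1,t_2)$ is a diffeomorphism fixing $0$.
Hence $\partial_qp'\ge2c_1|z|^2$ on $\cD$, for some $c_1>0$.

The first three entries stay positive for $G^\eps$.
To control the fourth, drop the cubic terms from $S_1^\eps$ and $S_2^\eps$.
This does not change the $2$-jet of $G^\eps$ at $0$.
The resulting map still preserves the same area, since every map $(h,\beta)\mapsto(h,S(h)-\beta)$ does.
It also fixes the line $p=0$ pointwise, because $h_0=h_1=h_3=h_4=\frac23h_2$ then solves \eqref{eq:exact}.
Its derivative is therefore unipotent along this line, and its second coordinate is $p+O(p^2)$.

It follows that $DG^\eps(0)$ has the form in (b), and that the entry $\partial_qp'$ of $DG^\eps$ has zero $1$-jet at $0$.
The same is then true of $DG^0$.
As these entries converge in $C^2$, their difference is $o(1)|z|^2$ on $\cD$.
So $\partial_qp'\ge c_1|z|^2$ for small $\eps$.
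\end{proof}

\subsubsection{End of the proof of Proposition~\ref{Prop:step}}

Fix a small $\eps$, and apply Lemma~\ref{Lem:lens} to $G^\eps$ to obtain $\widetilde G$, $\cN$ and $L$.
We realize $\widetilde G$ by changing one step of the middle pass.

For the periodic orbit, this pass has both phases equal to $\beta_*=E_0(\frac32\eps,\eps)$.
Moreover, $S(\frac32\eps)\in2\beta_*+\ell+2\ell\ZZ$.
The flow of $H^\eps$ takes the time $\beta_*-\frac12S(\frac32\eps)\in\frac\ell2+\ell\ZZ$ to go from $y=e^{\beta_*}$ to the diagonal.
Hence the pass contains a point $z_*$ with $g^\eps(z_*)=Rz_*$.

Following orbits from the incoming bridge to this moment defines a local diffeomorphism $\Psi$ of constant Jacobian, with $\Psi(0)=z_*$.
By reflection, the orbit of $R\Psi(z)$ has an outgoing bridge with coordinates $\widehat Rz$.
Thus $g^\eps=R\Psi\widehat RG^\eps\Psi^{-1}$ near $z_*$.
Let $O$ be a small $\widehat RG^\eps$-invariant open neighborhood of $0$, and choose $\widetilde G$ equal to $G^\eps$ outside a compact subset of $O$, with $\cN\subset O$.
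Define
$$\tilde g=R\Psi\widehat R\widetilde G\Psi^{-1}\ \text{ on }\Psi(O),\qquad\tilde g(z)=-\tilde g(-z)\ \text{ on }-\Psi(O),\qquad\tilde g=g^\eps\ \text{ elsewhere}.$$
Since $\widehat R\widetilde G$ is an involution, so is $R\tilde g$.
Hence $\tilde g$ is a local model, as close to $g^\eps$ as we wish.

Only middle passes of triples of order $n$ meet $\pm\Psi(O)$, and each does so at most once.
Also $\tilde g(\Psi(O))=g^\eps(\Psi(O))$.
So a modified pass begins like one such middle pass and ends like another, and (A1)--(A3) remain true.
The map from incoming to outgoing bridges is now $\widetilde G$.

Declare a bridge of order $n$ trapped if its coordinates lie in $\cN$.
Let $C_e$ be the positive quadrant in the coordinates $(q,p)$.
For the bridge $-e$, use the same cone in the coordinates $(dx,dy)$.
Outside the support of $\phi$, this cone is $\{\tilde u'\ge|u|\}$.
So (A4) follows from Lemma~\ref{Lem:lens}(2).

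Finally, let $L_n=\Psi(L)$.
The periodic orbit of $z_*$ has one triple of order $n$ per period, and this triple lies in the first quadrant.
So the orbit is disjoint from its negative.
For small $O$, Lemma~\ref{Lem:lens}(1) gives (A5), and the area and the diameters are as small as required.
The orbit of $z_*$ is unchanged and lies in $\Int\cL_n$, so $\Int\cL_n$ meets $U$. \qed

\section{Proof of the main theorems: other surfaces}

Let $F$ and $K\subset\TT$ be as in Section~\ref{SEC:torus}.
We pass to the sphere and to the disc as in \cite{Kat79}.
The local model of each $F_n$ equals $g_0$ near the origin.
So in the chart $\zeta$, the limit $g$ is tangent to the identity to infinite order at the origin.

\begin{proof}[Proof of Theorem~\ref{Thm:carpet} for the sphere]
The quotient $\TT/\{\pm\id\}$ is a sphere, with four branch points given by $\Gamma/2\Gamma$.
Near each of them we use the chart $\sqrt I\,e^{2i\theta}$, in which $dI\wedge d\theta$ is the standard area form.
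The passage from $\zeta$ to this chart and its local inverses have derivatives bounded by negative powers of $|\zeta|$.
Since $g-\id$ vanishes to infinite order, $F$ induces a $C^\infty$ area-preserving diffeomorphism of the sphere.

On the image of $K$, the exponents are non-zero and all powers are ergodic.
So the induced map is Bernoulli there, by Theorem~\ref{Thm:known}(2).
By (A5), every component of $\cL_n$ is disjoint from its negative.
These components therefore project to disjoint closed discs, whose diameters tend to zero and whose interiors are elliptic islands with dense union.
By Whyburn's theorem \cite{Why58}, the complement of these interiors is a Sierpi\'nski carpet.
We conclude by Moser's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
On the sphere, replace the fixed point $0$ by the circle $I=0$, using the coordinates $(I,2\theta)$.
As above, we obtain a $C^\infty$ area-preserving diffeomorphism of a closed disc, tangent to the identity to infinite order along the boundary.
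We add the boundary circle to the sea, and we may assume that the sea has normalized area larger than $1-\delta/2$.

Choose a smoothly embedded closed disc $D$ in the interior of $M$, with area larger than $1-\delta/2$.
By Moser's theorem for the closed disc \cite{DM90}, we can transport our map to an area-preserving diffeomorphism of $D$.
It extends smoothly by the identity to $M$.
Let $K\subset D$ be the image of the sea.
Then (1) and (2) hold.

By Vitali's covering theorem, almost all of $M\setminus D$ is covered by a sequence of disjoint closed discs, each round in an area-preserving chart.
On each of them, choose a radial Hamiltonian which vanishes to infinite order on the boundary and whose only interior critical point is a non-degenerate center.
Take the $j$-th Hamiltonian with $C^j$ norm less than $2^{-j}$, and so small that its time-one map is $2^{-j}$-close to the identity in $C^j$.
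Replace the identity by these time-one maps.
The resulting diffeomorphism $f$ is smooth and area-preserving, and the interiors of these discs are elliptic islands.
Together with the islands in $D$, they are dense in $M$ and cover almost all of $M\setminus K$.
This proves (3).
\end{proof}

\end{document}
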